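\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\bones}{\mathbf{1}}
\newcommand{\iprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\Cmax}{\|C\|_{\max}}
\newcommand{\KL}[2]{D\bigl(#1\,\big\|\,#2\bigr)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bfseries A Short Proof of the $\Ot(n^2/\epsilon)$ Parallel Running Time\\ for Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanchet, Jambulapati, Kent and Sidford proved that an $n\times n$ optimal
transport problem with costs in $[0,1]$ can be solved to additive error
$\epsilon$ with $\Ot(n^2/\epsilon)$ work and $\Ot(1/\epsilon)$ depth. Their
proof relies on a Newton method for matrix scaling, and later proofs rely on
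extragradient methods.

We give an elementary, self-contained proof. The algorithm alternately rescales
rows and columns, and keeps one price per column, which it multiplies by the
ratio of the column's load to its target. After $T$ rounds, the average iterate
rounds to a coupling with error at most $(1+\ln n)/T$. The analysis consists of
one telescoping identity and the inequality $\ln x\le x-1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the \emph{discrete optimal transport problem}. Its
input is a pair of probability vectors $r,c\in\R^n$ and a cost matrix
$C\in\R_{\ge0}^{n\times n}$, and it asks for the cheapest coupling of $r$ and $c$:
\begin{equation}\label{eq:OT}
  \OPT=\min_{X\in\Uc(r,c)}\iprod{C}{X},\qquad
  \Uc(r,c):=\bigl\{X\in\R_{\ge0}^{n\times n}: X\bones=r,\ X^\top\bones=c\bigr\}.
\end{equation}
An \emph{$\epsilon$-approximate solution} is a matrix $\widehat X\in\Uc(r,c)$ with
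$\langle C,\widehat X\rangle\le\OPT+\epsilon$.

Large instances of \eqref{eq:OT} arise in statistics and machine learning, where
one wants algorithms that parallelize well and whose work is close to the input
size $n^2$. The main theorem of Blanchet, Jambulapati, Kent and Sidford
\cite{BJKS18} supplies such an algorithm. With high probability, it finds an
$\epsilon$-approximate solution with $\Ot(n^2\Cmax/\epsilon)$ work and
$\Ot(\Cmax/\epsilon)$ depth. Here $\Cmax$ is the largest entry of $C$, and $\Ot$
suppresses logarithmic factors. Our aim is to prove this theorem as simply as
possible.

\subsection{Contributions and Overview}

We give a deterministic algorithm with
\[
  O\!\left(\frac{n^2\,\Cmax\log n}{\epsilon}\right)\text{ work}
  \qquad\text{and}\qquad
  O\!\left(\frac{\Cmax\log^2 n}{\epsilon}\right)\text{ depth},
\]
which proves both the sequential and the parallel statement of \cite{BJKS18}.
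The running time is not new: the same work bound, including the logarithm,
appears in \cite{JT23}. The contribution is the iteration and its proof, which
quotes no outside result. It needs no duality, no regularized problem, no
extragradient step, no clipping, and no lower bound on the positive marginals.

The idea is to use the same ratio twice. In each round, every row reweights its
mass according to cost plus price. If column $j$ then holds $\rho_j$ times its
target, we divide the column by $\rho_j$ and multiply its price $p_j$ by
$\rho_j$. The charge for the column's excess load, $c_jp_j(\rho_j-1)$, is exactly
the increase in $c_jp_j$. The effect of the division on relative entropy,
$c_j\ln\rho_j$, is exactly the increase in $c_j\ln p_j$. Both therefore
telescope, and there is no error term to estimate.

Section~\ref{sec:prev} reviews earlier proofs and the origins of our
ingredients, Section~\ref{sec:prelim} fixes conventions, and
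Section~\ref{sec:main} contains the algorithm and the whole proof. We do not
revisit the separate reduction from bipartite matching in \cite{BJKS18}.

\section{Previous Work}\label{sec:prev}

Two lines of work bear on this paper. The first consists of proofs of the
running time itself; see Table~\ref{tbl:prev}. The parallel algorithm of
\cite{BJKS18} reduces \eqref{eq:OT} to matrix scaling and calls the
box-constrained Newton method of \cite{CMTV17}, which in turn uses vertex
sparsifier chains. The sequential bound also follows from a packing LP solver
\cite{BJKS18,Qua19}. A combinatorial algorithm nearly matches it \cite{LMR19},
and interior point methods now improve on it \cite{BLN+20}, but none of these
three approaches gives the depth bound.

Jambulapati, Sidford and Tian \cite{JST19} obtained both bounds by a first-order
method. They write \eqref{eq:OT} as a box-simplex game and apply an extragradient
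method with Sherman's area-convex regularizer \cite{She17}, computing each step by
an inner alternating minimization. Jambulapati and Tian \cite{JT23} removed the
inner loop, and theirs is the simplest earlier proof we know. It still passes
through the game, a regularizer coupling the two players, and an extragradient
analysis with inexact proximal steps. Li et al.\ \cite{LCH+23} instead use an
entropy-regularized extragradient method with clipped dual variables and step
sizes adapted to the marginals. Area convexity also underlies the recent
$O(\epsilon^{-1}\log\Delta)$-round algorithm of Cohen and Roghani \cite{CR26} for
fractional matching in graphs of maximum degree $\Delta$.

\begin{table}[ht]
\centering
\caption{\textbf{Proofs of $\Ot(n^2/\epsilon)$ work and $\Ot(1/\epsilon)$ depth
for \eqref{eq:OT}}, with $\Cmax=1$.}\label{tbl:prev}
\smallskip
\begin{tabular}{|l|l|r|}
\hline
Algorithm & Analysis rests on & Paper\\ \hline
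Box-constrained Newton & Vertex sparsifier chains & \cite{BJKS18}\\
Dual extrapolation & Area convexity, inner solver & \cite{JST19}\\
Extragradient & Area convexity, inexact steps & \cite{JT23}\\
Regularized extragradient & Adaptive step sizes, clipping & \cite{LCH+23}\\ \hline
Scaling with column prices & One identity, $\ln x\le x-1$ & \textbf{This paper}\\ \hline
\end{tabular}
\end{table}

The second line consists of algorithms that only rescale rows and columns.
Sinkhorn's algorithm \cite{Cut13,AWR17} is known to solve \eqref{eq:OT} in
$\Ot(\Cmax^2/\epsilon^2)$ rounds \cite{DGK18}. The closest relative of our
algorithm is the IPOT method of Xie, Wang, Wang and Zha \cite{XWWZ20} with one
inner iteration. Chin and Schiffer \cite{CS26} showed that it coincides with the
Bregman Douglas--Rachford method of Ma, Xiao and Zhao \cite{MXZ25}, and Hou and
Toh \cite{HT26} study it as a Bregman ADMM. In our notation, it is the iteration
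\eqref{eq:row}--\eqref{eq:col} below with $1/p_j$ in place of $e^{-p_j}$. Hou and
Toh prove that it converges from a positive feasible start when the step size is
below an instance-dependent threshold, and they discuss counterexamples due to Ma
for another start. We know of no $\Ot(1/\epsilon)$ bound for it; see also
\cite{LB26}. Our change to that method is this one substitution, which we have
not found in the literature.

The other ingredients are standard. Multiplicative updates of Lagrange
multipliers go back to the exponential multiplier method (see \cite{TB93}).
Potentials that add a multiplier term to the relative entropy from an optimal
solution are usual for Bregman ADMM \cite{WB14}, and the multipliers are weighted
by the marginals in \cite{LCH+23}. Lemma~\ref{lem:round} is the rounding
procedure of Altschuler, Weed and Rigollet \cite{AWR17}, specialized as in
\cite{CS26} to matrices with correct row sums. We include its proof.

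\section{Preliminaries}\label{sec:prelim}

We write $\iprod{A}{B}=\sum_{i,j}A_{ij}B_{ij}$ and $x_+=\max\{x,0\}$, and $\bones$
is the all-ones vector. As in \cite{BJKS18}, we count operations on real numbers,
including exponentials, at unit cost.

We assume $n\ge2$ and $0<\epsilon\le\Cmax$, since otherwise $rc^\top$ is a
solution. Dividing $C$ and $\epsilon$ by $\Cmax$, we may take $0\le C_{ij}\le1$.
We also take $r,c>0$, because a zero marginal forces its row or column to vanish,
and that row or column can be deleted. This may leave a rectangular matrix, which
is harmless: in the iteration and its error bound, $n$ enters only as the number
of rows.

The one analytic fact we use is
\begin{equation}\label{eq:log}
  \ln x\le x-1\qquad(x>0).
\end{equation}
For matrices $P\ge0$ and $Q>0$ whose entries each sum to $1$, the relative entropy
is $\KL{P}{Q}=\sum_{i,j}P_{ij}\ln(P_{ij}/Q_{ij})$, with $0\ln0=0$. It is
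nonnegative, since \eqref{eq:log} gives
$P_{ij}\ln(P_{ij}/Q_{ij})\ge P_{ij}-Q_{ij}$.

\section{Solving by Scaling with Column Prices}\label{sec:main}

The algorithm keeps a matrix $X$ and a price vector $p$, starting from
$X^{(0)}_{ij}=c_j/n$ and $p^{(0)}_j=1$. Round $t=1,\dots,T$ computes
\begin{align}
  Y^{(t)}_{ij}&=a^{(t)}_i\,X^{(t-1)}_{ij}\exp\bigl(-C_{ij}-p^{(t-1)}_j\bigr),
  \quad\text{with $a^{(t)}_i$ chosen so that }\sum_jY^{(t)}_{ij}=r_i,
  \label{eq:row}\\
  \rho^{(t)}_j&=\frac1{c_j}\sum_iY^{(t)}_{ij},\qquad
  X^{(t)}_{ij}=\frac{Y^{(t)}_{ij}}{\rho^{(t)}_j},\qquad
  p^{(t)}_j=\rho^{(t)}_j\,p^{(t-1)}_j .
  \label{eq:col}
\end{align}
All these numbers are positive. Every $Y^{(t)}$ has row sums $r$ and every
$X^{(t)}$ has column sums $c$, so each has total mass $1$. The output is the
average $\overline Y=\frac1T\sum_{t=1}^TY^{(t)}$, rounded to a coupling by the
following lemma.

\begin{lemma}\label{lem:round}
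Let $Y\ge0$ have row sums $r$ and column sums $s$, and let
$\delta(Y)=\sum_j(c_j-s_j)_+$. With $O(n^2)$ work and $O(\log n)$ depth, one can
compute $\widehat X\in\Uc(r,c)$ such that
$\langle C,\widehat X\rangle\le\iprod{C}{Y}+\delta(Y)$.
\end{lemma}

\begin{proof}
Divide column $j$ of $Y$ by $\max\{1,s_j/c_j\}$ and call the result $Z$. The
vectors $u=r-Z\bones$ and $v=c-Z^\top\bones=(c-s)_+$ are nonnegative, and both
sum to $1-\bones^\top Z\bones=\delta(Y)$. Let
$\widehat X=Z+uv^\top/\delta(Y)$, or $\widehat X=Z$ if $\delta(Y)=0$. Then
$\widehat X\in\Uc(r,c)$. The cost bound holds because $Z\le Y$, the added matrix
has mass $\delta(Y)$, and $0\le C_{ij}\le1$.
\end{proof}

It remains to bound the cost of $\overline Y$ plus its deficit
$\delta(\overline Y)$. Fix an optimal solution $P$ of \eqref{eq:OT} and define
\[
  \Phi_t=\KL{P}{X^{(t)}}+\sum_jc_j\bigl(p^{(t)}_j-\ln p^{(t)}_j\bigr).
\]
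The decrease of this potential pays for the cost, and its final value pays for
the deficit.

\begin{lemma}\label{lem:step}
For every $t\ge1$,
\[
  \Phi_{t-1}-\Phi_t=\iprod{C}{Y^{(t)}}-\OPT+\KL{Y^{(t)}}{X^{(t-1)}}.
\]
\end{lemma}

\begin{proof}
Write $X,p$ for $X^{(t-1)},p^{(t-1)}$, and $Y,a,\rho$ for the quantities computed
in round $t$. Let
\[
  L_{ij}=\ln(Y_{ij}/X_{ij})=\ln a_i-C_{ij}-p_j .
\]
By \eqref{eq:col}, $\ln(X^{(t)}_{ij}/X_{ij})=L_{ij}-\ln\rho_j$. Since $P$ has
column sums $c$, the first term of the potential decreases by
$\iprod{P}{L}-\sum_jc_j\ln\rho_j$. The second term decreases by
$\sum_jc_j\bigl(\ln\rho_j-p_j(\rho_j-1)\bigr)$. Hence
\begin{equation}\label{eq:one}
  \Phi_{t-1}-\Phi_t=\iprod{P}{L}-\sum_jc_jp_j(\rho_j-1).
\end{equation}
The matrix $P-Y$ has row sums $0$ and column sums $c_j(1-\rho_j)$, so the formula
for $L$ gives
\begin{equation}\label{eq:two}
  \iprod{P-Y}{L}=\iprod{C}{Y-P}+\sum_jc_jp_j(\rho_j-1).
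\end{equation}
Together, \eqref{eq:one} and \eqref{eq:two} give
$\Phi_{t-1}-\Phi_t=\iprod{C}{Y-P}+\iprod{Y}{L}$, and $\iprod{Y}{L}=\KL{Y}{X}$.
\end{proof}

\begin{lemma}\label{lem:ends}
We have $\Phi_0\le1+\ln n$ and $\Phi_T\ge T\,\delta(\overline Y)$.
\end{lemma}

\begin{proof}
The first bound follows from $P_{ij}\le c_j=nX^{(0)}_{ij}$ and $p^{(0)}_j=1$. For
the second, let $s$ be the vector of column sums of $\overline Y$. By
\eqref{eq:log},
\[
  -c_j\ln p^{(T)}_j=-c_j\sum_{t=1}^T\ln\rho^{(t)}_j
  \ge c_j\sum_{t=1}^T\bigl(1-\rho^{(t)}_j\bigr)=T(c_j-s_j).
\]
Every $x>0$ satisfies $x-\ln x\ge\max\{0,-\ln x\}$, so
$c_j\bigl(p^{(T)}_j-\ln p^{(T)}_j\bigr)\ge T(c_j-s_j)_+$. Sum over $j$ and use
$\KL{P}{X^{(T)}}\ge0$.
\end{proof}

The theorem of \cite{BJKS18} now follows, with explicit logarithms and without
randomness.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given any instance of \eqref{eq:OT} with
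$n\ge2$ and any $0<\epsilon\le\Cmax$, computes an $\epsilon$-approximate solution
in time $O(n^2\Cmax\log n/\epsilon)$. It can be run in parallel with the same
total work and with depth $O(\Cmax\log^2n/\epsilon)$.
\end{theorem}

\begin{proof}
Normalize as in Section~\ref{sec:prelim}, run $T$ rounds of
\eqref{eq:row}--\eqref{eq:col}, and let $\widehat X$ be the rounding of
$\overline Y$, which has row sums $r$. Averaging Lemma~\ref{lem:step} over $t$ and
discarding the nonnegative relative entropies gives
$\langle C,\overline Y\rangle-\OPT\le(\Phi_0-\Phi_T)/T$. By
Lemmas~\ref{lem:round} and~\ref{lem:ends},
\[
  \langle C,\widehat X\rangle-\OPT
  \le\frac{\Phi_0-\Phi_T}{T}+\delta(\overline Y)
  \le\frac{\Phi_0}{T}\le\frac{1+\ln n}{T}.
\]
In the original units the error is at most $(1+\ln n)\Cmax/T$, so
$T=\lceil(1+\ln n)\Cmax/\epsilon\rceil$ rounds suffice. Each round, including the
update of the running sum of the $Y^{(t)}$, consists of a constant number of
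entrywise operations, one set of row sums and one set of column sums. It therefore
takes $O(n^2)$ work and $O(\log n)$ depth, as do the normalization and the
rounding.
\end{proof}

\end{document}
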